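\documentclass[reqno, 10pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{aspt}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\spec}{\operatorname{sp}}

\begin{document}

\title{The lifetime of a doublon in the Anderson impurity model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A doubly occupied site with a large interaction $U$ can release its energy
into a narrow band only through processes of high order. The theory of
prethermalization shows that it survives for a time exponential in $U$, but
gives no upper bound on its lifetime. We prove such a bound for the Anderson
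impurity model with a lead of finite bandwidth at infinite temperature: the
lifetime lies between $e^{c|U|}$ and $e^{C|U|^{12}}$. More generally, for
every $U\ne0$ and every position of the level, we obtain an explicit rate at
which the impurity relaxes in time average, and a lower bound on the accuracy
to which any operator overlapping the impurity can be conserved. The main
ingredient is an observability inequality, which recovers the impurity from
the incoming and outgoing waves at a controlled cost.
\end{abstract}

\maketitle

\section{Introduction}

Consider an interacting level attached to the end of a chain of free
electrons,
\begin{equation}
\label{eq:anderson}
\begin{split}
	H = \mbox{}&-\sum_{x\ge1,\,\sigma}
	(c_{x\sigma}^*c_{x+1,\sigma}+c_{x+1,\sigma}^*c_{x\sigma})
	+v\sum_\sigma(d_\sigma^*c_{1\sigma}+c_{1\sigma}^*d_\sigma)\\
	&+\epsilon\,(n_\uparrow+n_\downarrow)+U\,n_\uparrow n_\downarrow,
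\end{split}
\end{equation}
where $n_\sigma=d_\sigma^*d_\sigma$ and $v\ne0$. This is the Anderson
impurity model \cite{And61}. Put two electrons on the level (a
\textit{doublon}), prepare the chain at infinite temperature, and let $p(t)$
be the probability that the level is doubly occupied at time $t$. Then
$p(0)=1$, while the equilibrium value is $1/4$. We define the
\textit{lifetime} of the doublon as
\begin{equation}
\label{eq:lifetime}
	T_*=\inf\left\{T>0:\frac1T\int_0^Tp(t)\,dt\le\frac12\right\}.
\end{equation}
Each electron of the chain can absorb only a bounded amount of energy, so for
large $U$ the decay must involve of the order of $|U|$ electrons. For the
Hubbard model, perturbative calculations and experiments indicate a lifetime
that is roughly exponential in $|U|$ \cite{Sen10,Str10}.

One half of this picture is a theorem. The rigorous theory of
prethermalization \cite{ADH15,MKS16,ADHH17} constructs an almost conserved
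operator and so bounds such lifetimes from below; see \cite{HMAD23} for a
review. The other half asks whether the plateau ends, and whether it does so
on a time scale of exponential type. This question is of a different nature,
as one has to exclude cancellations at an order of perturbation theory that
grows with $U$. We answer it for the model \eqref{eq:anderson}. For fixed
$\epsilon,v$ and all large $|U|$, we prove that
$$
	e^{c|U|}\le T_*\le e^{C|U|^{12}}
$$
(corollary \ref{cor:lifetime}). The upper bound is the new part. It follows
from an explicit relaxation estimate that holds for every $U\ne0$, every
$\epsilon$ and every initial state of the impurity (theorem \ref{thm:main}).
The lead may be any free Fermi gas of finite bandwidth whose hybridization
density is smooth and positive on some interval. We also show that no
operator with a fixed overlap with the impurity commutes with $H$ to an
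accuracy better than $e^{-C|U|^{12}}$ (corollary \ref{cor:conserved}).

The relaxation of locally perturbed Fermi gases has been studied since the
work of Robinson \cite{Rob73}. The results for interacting systems in
\cite{BM83,FMU03,JOP07,CMP14} require a small interaction and a one-particle
Hamiltonian without bound states. Those for finite systems weakly coupled to
fermionic reservoirs \cite{JP02} require a nonvanishing golden rule rate.
Neither hypothesis is available for a doublon outside the band. The
divergence of the series for an almost conserved impurity operator has been
studied by analytical and numerical arguments in related spin chains
\cite{SP23,Yeh23}. Rigorous lower bounds on operator growth, such as
\cite{Cao21}, show that large energy transfers occur in certain chains, but
do not bound a relaxation time. We know of no published finite upper bound
on $T_*$ for large $U$.

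The proof has two steps. First, the initial state can leave only a bounded
total imprint on the outgoing waves. Whatever memory remains at a typical
late time must therefore almost commute with both the incoming and the
outgoing fields. Second, these fields determine the impurity. A priori they
determine only those frequency components of $d_\sigma$ that lie in the band.
However, a commutator with an incoming field shifts the frequency, and by
causality it depends only on the past of the incoming wave. On a half line, a
band-limited wave can imitate an arbitrarily short pulse. We use $n$ such
pulses to shift the frequency by an amount of order $n$, and choose them so
that the $n$-fold commutator reproduces $d_\sigma^*$. The last requirement
can be met precisely because $U\ne0$.

Several of the tools are classical. Asymptotic fields for locally perturbed
gases appear in \cite{Rob73}, the relation between input and output fields in
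\cite{GC85}, and the expansion in retarded commutators in \cite{GLZ57}. The
imitation of fast signals by band-limited ones is known as superoscillation
\cite{FK06}, and the duality between the cost of approximation and
quantitative unique continuation is standard in control theory \cite{Rbb95}.
For classical nonlinear filters, the Hahn--Banach theorem is used in
\cite{vH09} to transfer loss of memory from the output to the hidden state.

Section \ref{sec:model} describes the model, and section \ref{sec:fields}
introduces the asymptotic fields. The observability inequality is proved in
section \ref{sec:obs} and applied to relaxation in section \ref{sec:relax}.
The appendix contains a short proof of the lower bound on $T_*$. Three
remarks on the scope of the results are in order.

\begin{rem}
The exponent $12$ is an artifact of the proof. The golden rule suggests that
$\log T_*$ is of order $|U|$ up to a logarithm, and we do not prove this.
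What we obtain is that $\log\log T_*$ is of order $\log|U|$.
\end{rem}

\begin{rem}
Our estimates concern time averages at infinite temperature. It is essential
that the lead is free, so the Hubbard model with an interaction on every site
is not covered.
\end{rem}

\begin{rem}
The condition $U\ne0$ cannot be dropped. If $U=0$ and $|\epsilon|$ is large,
the level forms a one-particle bound state whose occupation is conserved. See
\cite{RE26} for the resulting failure of thermalization in the XX chain.
\end{rem}

\section{The impurity model}
\label{sec:model}

The lead is described by a separable Hilbert space $\mathfrak h$, a bounded
self-adjoint operator $h$ on $\mathfrak h$, and a vector $g\in\mathfrak h$.
Inner products are antilinear in the first argument. Let $\mathcal O$ be the
CAR algebra generated by the annihilation operators $d_\sigma$ and
$a_\sigma(f)$, where $\sigma\in\{\uparrow,\downarrow\}$ and
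$f\in\mathfrak h$. The \textit{impurity algebra} $\mathcal S$ is the
subalgebra generated by $d_\uparrow,d_\downarrow$. The opposite spin to
$\sigma$ is denoted $\bar\sigma$.

The free dynamics $\tau_0^t$ fixes $\mathcal S$ and maps $a_\sigma(f)$ to
$a_\sigma(e^{ith}f)$. We let $\tau^t$ be its perturbation by
$$
	V=\epsilon\,(n_\uparrow+n_\downarrow)+U\,n_\uparrow n_\downarrow
	+\sum_\sigma\big(d_\sigma^*a_\sigma(g)+a_\sigma^*(g)d_\sigma\big),
	\qquad \epsilon,U\in\mathbb R,\quad U\ne0,
$$
see \cite[section 5.4.1]{BR}. We write $X(t)=\tau^t(X)$, and denote the
generator of $\tau^t$ by $i\ad_H=i[H,\,\cdot\,]$. The following assumption is
in force throughout.

\begin{aspt}
On some open interval, the spectral measure of $h$ in the vector $g$ is
absolutely continuous with a smooth and strictly positive density $\rho$.
\end{aspt}

In \eqref{eq:anderson} we have $\rho(E)=v^2\sqrt{4-E^2}/2\pi$ on $(-2,2)$.
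The assumption also holds for a level attached to one site of
$\mathbb Z^d$, on any interval of the band that avoids the van Hove points.

We may suppose that the interval contains $[-1,1]$. Indeed, subtracting the
same constant from $h$ and $\epsilon$ only multiplies the evolution of each
monomial in $d_\sigma,d_\sigma^*$ by a phase, and multiplying $H$ by a
constant rescales time. Neither operation affects our results. We put
$$
	\Lambda=\max\{2,\,|U|,\,|U|^{-1},\,|\epsilon|\}.
$$
Unless stated otherwise, $c$ and $C$ denote positive constants that depend
only on $h$ and $g$. They may change from line to line.

Let $\tr$ be the tracial state of $\mathcal O$, and let $\mathcal H$ be the
completion of $\mathcal O$ in the inner product
$\langle X,Y\rangle=\tr(X^*Y)$, with norm $\|\cdot\|_2$. The dynamics and the
parity automorphism $\theta$ act unitarily on $\mathcal H$. Left and right
multiplication by $X\in\mathcal O$ are bounded by the operator norm $\|X\|$.
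With $P=n_\uparrow n_\downarrow$, the probability in the introduction is
$$
	p(t)=4\tr(P\,P(t)).
$$
An element is \textit{homogeneous} if it is even or odd. We write $[X,Y\}$
for the graded commutator. For odd $b$, the map
$$
	\partial_bY=[b,Y\}=bY-\theta(Y)b
$$
satisfies $\partial_b(XY)=\partial_b(X)Y+\theta(X)\partial_b(Y)$. Its adjoint
on $\mathcal H$ is $\partial_b^*Y=b^*Y+\theta(Y)b^*$, and a direct
computation gives, for odd $b,b'$,
\begin{equation}
\label{eq:anticomm}
	\{\partial_b,\partial_{b'}\}Y=[\{b,b'\},Y],\qquad
	\{\partial_b,\partial_{b'}^*\}Y=\{\{b,b'^*\},Y\}.
\end{equation}

To select frequencies we use the filters
$$
	\tau_\varphi(X)=\int\check\varphi(t)X(t)\,dt,\qquad
	\check\varphi(t)=\frac1{2\pi}\int\varphi(E)e^{-itE}dE,
$$
defined whenever $\check\varphi\in L^1$. The Arveson spectrum $\spec(X)$ is
the complement of the largest open set $I$ such that $\tau_\varphi(X)=0$ for
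all $\varphi\in C_c^\infty(I)$. We recall from \cite[section 3.2.3]{BR} that
$\spec(X^*)=-\spec(X)$ and
$\spec(XY)\subset\overline{\spec(X)+\spec(Y)}$.

Fix $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$.

\begin{lem}
\label{lem:analytic}
There is a constant $0<c_0\le1$ such that $d_\sigma(t)$ and $d_\sigma^*(t)$
extend analytically to the disc $|t|\le c_0/\Lambda$, with norm at most $2$.
Moreover, for all $R>0$,
$$
	\|d_\sigma^*-\tau_{\chi(\cdot/R)}(d_\sigma^*)\|\le Ce^{-cR/\Lambda}.
$$
\end{lem}

\begin{proof}
As $h$ is bounded, $\tau_0^z(V)$ is entire, with norm at most $C\Lambda$ for
$|z|\le1$. The Dyson series bounds the continuations by $e^{C\Lambda|z|}$,
which proves the first claim. Cauchy's estimate now gives
$\|\ad_H^jd_\sigma^*\|\le2\,j!\,(\Lambda/c_0)^j$. For $j\ge1$, the function
$\chi_j(E)=(1-\chi(E))E^{-j}$ has Sobolev $H^1$ norm at most $Cj$, so that
$\|\check\chi_j\|_1\le Cj$. Hence
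$$
	\|d_\sigma^*-\tau_{\chi(\cdot/R)}(d_\sigma^*)\|
	=R^{-j}\|\tau_{\chi_j(\cdot/R)}(\ad_H^jd_\sigma^*)\|
	\le Cj\left(\frac{j\Lambda}{c_0R}\right)^j.
$$
Take $j=\lfloor c_0R/(e\Lambda)\rfloor$. If this is zero, the claim is
trivial.
\end{proof}

\section{Incoming and outgoing fields}
\label{sec:fields}

For $u\in C_c^\infty(-1,1)$ we write $|u|$ for the $C^2$ norm, so that
$|\check u(t)|\le C|u|/(1+t^2)$. The vector $f_u=(2\pi)^{-1}(u/\rho)(h)g$
satisfies $\langle g,e^{-ith}f_u\rangle=\check u(t)$. Since
$[V,a_\sigma^*(f)]=\langle g,f\rangle d_\sigma^*$, we have
$$
	\frac{d}{dt}\,\tau^t\big(a_\sigma^*(e^{-ith}f_u)\big)
	=i\,\check u(t)\,d_\sigma^*(t).
$$
The following limits therefore exist in norm.

\begin{defn}
The \textit{incoming field} $b^-_\sigma(u)$ and the \textit{outgoing field}
$b^+_\sigma(u)$ are
$$
	b_\sigma^\pm(u)=\lim_{t\to\pm\infty}
	i\,\tau^t\big(a_\sigma^*(e^{-ith}f_u)\big).
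$$
\end{defn}

These operators are odd and linear in $u$, and $\|b^\pm_\sigma(u)\|\le C|u|$.
From the definition, $\tau^t(b_\sigma^\pm(u))=b_\sigma^\pm(e^{itE}u)$. Thus
$\tau_\varphi(b_\sigma^\pm(u))=b_\sigma^\pm(\varphi u)$, and
$\spec(b_\sigma^\pm(u))$ lies in the support of $u$. For every
$r\in\mathbb R$,
\begin{equation}
\label{eq:field}
	b_\sigma^\pm(u)=i\,\tau^r\big(a_\sigma^*(e^{-irh}f_u)\big)
	-\int_r^{\pm\infty}\check u(t)\,d_\sigma^*(t)\,dt.
\end{equation}
Subtracting the two identities gives the input-output relation
\begin{equation}
\label{eq:inout}
	b_\sigma^-(u)-b_\sigma^+(u)=\tau_u(d_\sigma^*).
\end{equation}

The first term in \eqref{eq:field} has zero graded commutator with
$\tau^r(\mathcal S)$. This is the source of causality, which we need in two
forms. Fix $u_0\in C_c^\infty(-1,1)$ with $u_0=1$ on $[-\frac12,\frac12]$.
Let $\mathcal B_t^\pm$ consist of the four operators
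$\tau^t(b_\sigma^\pm(u_0))$ and $\tau^t(b_\sigma^\pm(u_0))^*$.

\begin{lem}
\label{lem:causal}
Let $t\le r\le s$, $b\in\mathcal B_s^-$, $b'\in\mathcal B_t^+$, and
$X\in\mathcal S$ with $\|X\|\le1$. Then
$$
	\|\partial_bX(r)\|\le\frac{C}{(1+s-r)^2},\quad
	\|\partial_{b'}X(r)\|\le\frac{C}{(1+r-t)^2},\quad
	\|\{b,b'\}\|\le\frac{C}{(1+s-t)^2}.
$$
\end{lem}

\begin{proof}
Write $b$ and $b'$ in the form \eqref{eq:field}, or its adjoint. The
integrals involve $\check u_0(\cdot-s)$ on $(-\infty,r]$ and
$\check u_0(\cdot-t)$ on $[r,\infty)$, respectively. As $\check u_0$ is a
Schwartz function, the first two bounds follow. For the third, take
$r=(s+t)/2$. The anticommutator of the leading terms is either zero or a
constant multiple of $\int e^{\pm i(s-t)E}|u_0|^2\rho^{-1}dE$, which decays
rapidly in $s-t$.
\end{proof}

The second form concerns repeated commutators. Let $D_1,\ldots,D_n$ be chosen
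among the operators $d_\sigma^*,d_\sigma$, and let
$u_1,\ldots,u_n\in C_c^\infty(-1,1)$. Define
\begin{equation}
\label{eq:sources}
	(b_j,k_j)=
	\begin{cases}
	(b^-_\sigma(u_j),\ \check u_j) & \text{if }D_j=d_\sigma^*,\\
	(b^-_\sigma(u_j)^*,\ \overline{\check u_j}) & \text{if }D_j=d_\sigma.
	\end{cases}
\end{equation}

\begin{lem}
\label{lem:response}
There is an $\mathcal O$-valued function $\mathcal R_n$, independent of
$u_1,\ldots,u_n$ and bounded in norm by $2^nn!$, such that
$$
	\partial_{b_n}\cdots\partial_{b_1}d_\sigma^*
	=\int_{(-\infty,0]^n}k_1(t_1)\cdots k_n(t_n)\,
	\mathcal R_n(t_1,\ldots,t_n)\,dt_1\cdots dt_n.
$$
If $t_n<\cdots<t_1<0$, then
$\mathcal R_n=\partial_{D_n(t_n)}\cdots\partial_{D_1(t_1)}d_\sigma^*$.
\end{lem}

\begin{proof}
By \eqref{eq:field}, for $X\in\mathcal S$,
\begin{equation}
\label{eq:linresp}
	\partial_{b_j}X(r)=\int_{-\infty}^rk_j(t)\,\partial_{D_j(t)}X(r)\,dt.
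\end{equation}
Suppose inductively that $\mathcal R_{n-1}$ is a sum of at most
$2^{n-1}(n-1)!$ products of the $n$ factors
$d_\sigma^*(0),D_1(t_1),\ldots,D_{n-1}(t_{n-1})$, with coefficients of
modulus at most one. Apply $\partial_{b_n}$, using the Leibniz rule and
\eqref{eq:linresp}. Each product gives rise to $2n$ products of the same
kind. When $t_n$ precedes all the other times, none of the restrictions
$t\le r$ in \eqref{eq:linresp} is active. The Leibniz rule then recombines
the terms into $\partial_{D_n(t_n)}\mathcal R_{n-1}$.
\end{proof}

The functions $k_j$ enter this formula only through their restrictions to
negative times. We will choose them to be of moderate size there and very
large at positive times.

\section{An observability inequality}
\label{sec:obs}

For homogeneous $\Psi\in\mathcal H$ with $\|\Psi\|_2\le1$ and homogeneous
$X\in\mathcal O$, put $N(X)=\|[X,\Psi\}\|_2$. Then
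\begin{equation}
\label{eq:seminorm}
	N(X)\le2\|X\|,\qquad N(XY)\le N(X)\|Y\|+\|X\|N(Y).
\end{equation}

\begin{defn}
The vector $\Psi$ is called \textit{$\alpha$-silent} if
$N(b_\sigma^\pm(u))\le\alpha|u|$ and $N(b_\sigma^\pm(u)^*)\le\alpha|u|$ for
both signs, both spins, and all $u\in C_c^\infty(-\frac12,\frac12)$.
\end{defn}

The goal of this section is to show that a silent vector almost commutes with
the impurity.

\begin{prop}
\label{prop:obs}
There is an absolute constant $0<\vartheta<1$ such that, for every
$\alpha$-silent $\Psi$ and every $n\ge1$,
$$
	N(d_\sigma)+N(d_\sigma^*)\le Ce^{-cn/\Lambda}+e^{Cn^{12}}\alpha^\vartheta.
$$
\end{prop}

We will twice use the two constants theorem \cite[section 4.3]{Ran95}: if an
analytic function is bounded by $M$ on a domain and by $m$ on a part of its
boundary, then it is bounded by $m^\omega M^{1-\omega}$ at any point from
which that part has harmonic measure $\omega$. The theorem extends to
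$\mathcal H$-valued functions by taking inner products.

\subsection{Approximation on a half line}

Fix an even, nonnegative $\beta\in C_c^\infty(-\frac12,\frac12)$ with
integral $2\pi$. For $0<w\le\frac18$, let $\beta_w=w^{-1}\beta(\cdot/w)$ and
$\kappa_w=\check\beta_w$. The function $\kappa_w$ is even, real on the real
axis, and entire. It satisfies $\kappa_w(0)=1$,
$|\kappa_w(z)|\le e^{|\mathrm{Im}\,z|}$, and $\|\kappa_w\|_1=C/w$.

\begin{lem}
\label{lem:approx}
Let $|E|\le\frac14$, $\Xi\ge1$ and $0<\delta<1$. Let
$G(t)=\int\hat G(\xi)e^{-i\xi t}d\xi$ with $\hat G\in L^1$. Then there is
$u\in C_c^\infty(E-w,E+w)$ such that
\begin{gather*}
	|u|\le Cw^{-3}\|\hat G\|_1\,\delta^{-16\Xi^2/w},\\
	\int_{-\infty}^0|\check u(t)-e^t\kappa_w(t)G(t)|\,dt
	\le\frac Cw\left(\delta\|\hat G\|_1+\int_{|\xi|>\Xi}|\hat G|\right).
\end{gather*}
\end{lem}

\begin{proof}
Put $I=[E-\frac w2,E+\frac w2]$, $\omega=w/(16\Xi^2)$,
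$M=\|\hat G\|_1\delta^{-1/\omega}$, $L=\|\kappa_w\|_1$, and
$q=e^t\kappa_wG$. Consider the finite sums
$u=\sum_im_i\beta_w(\cdot-E_i)$ with $E_i\in I$ and $\sum_i|m_i|\le M$. They
have the required support and norm. Their transforms
$\check u=\sum_im_ie^{-iE_it}\kappa_w$ form a convex balanced subset $K$ of
$L^1(-\infty,0)$. By the Hahn--Banach theorem,
\begin{equation}
\label{eq:hb}
	\mathrm{dist}(q,K)=\sup_{\|\Phi\|_\infty\le1}
	\left(\Big|\int_{-\infty}^0q\Phi\Big|
	-\sup_{k\in K}\Big|\int_{-\infty}^0k\Phi\Big|\right).
\end{equation}
Given $\Phi$, the function $F(z)=\int_{-\infty}^0e^{-izt}\kappa_w\Phi\,dt$ is
analytic in the upper half plane, continuous on its closure, and bounded by
$L$. Write $\max_I|F|=Lm$, where $m\le1$. The inner supremum in
\eqref{eq:hb} is then $MLm$.

For $|\xi|\le\Xi$, the harmonic measure of $I$ from $\xi+i$ is at least
$w/(\pi(1+(\Xi+1)^2))\ge\omega$. Therefore
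$$
	|F(\xi+i)|\le Lm^\omega\le L(\delta+\delta^{-1/\omega}m),
$$
where the last inequality follows by distinguishing whether or not
$m\le\delta^{1/\omega}$. As
$\int_{-\infty}^0q\Phi=\int\hat G(\xi)F(\xi+i)\,d\xi$, we obtain
$$
	\Big|\int_{-\infty}^0q\Phi\Big|\le
	MLm+L\delta\|\hat G\|_1+L\int_{|\xi|>\Xi}|\hat G|.
$$
Substituting in \eqref{eq:hb} completes the proof.
\end{proof}

\subsection{A sequence of pulses}

In this subsection $n$ is a multiple of $4$ with $n\ge C_0\Lambda$, where
$C_0$ is a sufficiently large constant. We set
$$
	w=\frac1{16n},\qquad s_0=\frac{c_0}{2n\Lambda},
$$
and note that $s_0/4\ge n^{-2}$.

The equation of motion
$\dot d_\sigma=-i(\epsilon+Un_{\bar\sigma})d_\sigma-ia_\sigma(g)$ gives
$\{\dot d_\sigma+d_\sigma,d_\sigma^*\}=1-i\epsilon-iUn_{\bar\sigma}$.
Consequently
\begin{equation}
\label{eq:cycle}
	[d_{\bar\sigma}^*,\{\dot d_\sigma+d_\sigma,d_\sigma^*\}]
	=iU\,d_{\bar\sigma}^*.
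\end{equation}
This identity can be iterated indefinitely. Fix $\sigma$, and let
$D_1,\ldots,D_n$ run periodically through
$d_\sigma,d_{\bar\sigma}^*,d_{\bar\sigma},d_\sigma^*$.

Fix a real smooth function $\zeta$ supported in $[0,1]$, of integral one,
whose Fourier transform is bounded by $Ce^{-\sqrt{|\xi|}}$. Any such bump
function of Gevrey order less than $2$ will do \cite[section 1.3]{Hor90}. For
$0<s\le s_0$, the function $\zeta_j(t)=s^{-1}\zeta(t/s+j)$ is supported in
$[-js,-(j-1)s]$. Let $G_j=\zeta_j$ for even $j$ and $G_j=-\zeta_j'$ for odd
$j$, and define
$$
	q_j=e^t\kappa_wG_j,\qquad
	y_j(s)=\int q_j(t)D_j(t)\,dt,\qquad
	Y(s)=\partial_{y_n(s)}\cdots\partial_{y_1(s)}d_\sigma^*.
$$

\begin{lem}
\label{lem:Y}
The function $Y$ extends analytically to the disc $|s|\le s_0$, with
$\|Y(s)\|\le(C\Lambda)^n$ and $Y(0)=(iU)^{n/2}d_\sigma^*$.
\end{lem}

\begin{proof}
Let $F_j(t)$ be $e^t\kappa_w(t)D_j(t)$ for even $j$, and the derivative of
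this function for odd $j$. By lemma \ref{lem:analytic} and Cauchy's estimate,
$F_j$ is analytic and bounded by $C\Lambda$ for $|t|\le c_0/(2\Lambda)$.
Integrating by parts if $j$ is odd, we find
$$
	y_j(s)=\int_0^1\zeta(x)F_j(s(x-j))\,dx.
$$
This gives the extension and the bound. Moreover, $y_j(0)$ equals $D_j$ for
even $j$ and $\dot D_j+D_j$ for odd $j$. Now apply \eqref{eq:cycle} a total
of $n/2$ times.
\end{proof}

The same operator $Y(s)$ can be produced by incoming fields with any
prescribed total frequency of size up to $n/8$.

\begin{lem}
\label{lem:pulses}
Let $s_0/4\le s\le s_0/2$ and $|\nu|\le n/8$. There are
$u_1,\ldots,u_n\in C_c^\infty(-\frac12,\frac12)$ with $|u_j|\le e^{Cn^{11}}$
such that the fields \eqref{eq:sources} satisfy
$\spec(b_j)\subset[\frac\nu n-w,\frac\nu n+w]$ and
$$
	\|\partial_{b_n}\cdots\partial_{b_1}d_\sigma^*-Y(s)\|\le e^{-n^{6/5}/2}.
$$
\end{lem}

\begin{proof}
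We have $|\hat G_j(\xi)|\le C(1+|\xi|)e^{-\sqrt{s|\xi|}}$ and $s\ge n^{-2}$.
With $\Xi=4n^{22/5}$ and $\delta=e^{-n^{6/5}}$, it follows that
$$
	\|\hat G_j\|_1\le Cn^4,\qquad
	\int_{|\xi|>\Xi}|\hat G_j|\le Cn^4e^{-\sqrt{s\Xi}/2}\le Cn^4\delta.
$$
Apply lemma \ref{lem:approx} with $E=\nu/n$ if $D_j$ is a creation operator,
and with $E=-\nu/n$ otherwise. The resulting $b_j$ has the stated spectrum.
Since $\Xi^2w^{-1}\log(1/\delta)=Cn^{11}$, the bound on $|u_j|$ holds. As
$q_j$ is real, in both cases
$$
	\int_{-\infty}^0|k_j-q_j|\le Cn^5\delta,\qquad \|q_j\|_1\le Cn^2.
$$
Replacing $k_1,\ldots,k_n$ by $q_1,\ldots,q_n$, one at a time, changes the
integral in lemma \ref{lem:response} by at most
$$
	2^nn!\cdot n\cdot Cn^5\delta\,(Cn^2)^{n-1}
	\le e^{Cn\log n}\delta\le e^{-n^{6/5}/2}.
$$
After the replacement the integrand is supported in $t_n<\cdots<t_1<0$, up to
a null set. The integral is therefore $Y(s)$.
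\end{proof}

\subsection{Proof of the inequality}

\begin{proof}[Proof of proposition \ref{prop:obs}]
For $n<C_0\Lambda$ the claim follows from \eqref{eq:seminorm} by enlarging
$C$. We may thus round $n$ up and assume that it is as in the previous
subsection. It suffices to bound $N(d_\sigma^*)$, because $\Psi^*$ is also
$\alpha$-silent.

Let $R=n/32$. By a partition of unity, $\chi(\cdot/R)$ is a sum of at most
$Cn$ functions $\varphi$ with uniformly bounded $C^4$ norms, each supported
in an interval $(\nu-\frac18,\nu+\frac18)$ with $|\nu|\le n/8$. Fix one of
them, and note that $\int|\check\varphi(t)|(1+t^2)\,dt\le C$.

For $s\in[s_0/4,s_0/2]$, take the fields $b_j$ of lemma \ref{lem:pulses}. Fix
$\tilde u\in C_c^\infty(-\frac12,\frac12)$ with $\tilde u=1$ on
$[-\frac14,\frac14]$. The spectrum of
$d_\sigma^*-\tau_{\tilde u}(d_\sigma^*)$ does not meet $(-\frac14,\frac14)$,
and the sum of the spectra of the $b_j$ lies within $\frac1{16}$ of $\nu$.
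Hence the spectrum of
$\partial_{b_n}\cdots\partial_{b_1}(d_\sigma^*-\tau_{\tilde u}(d_\sigma^*))$
does not meet $(\nu-\frac3{16},\nu+\frac3{16})$. By \eqref{eq:inout},
$$
	\tau_\varphi(\partial_{b_n}\cdots\partial_{b_1}d_\sigma^*)
	=\tau_\varphi(Z),\qquad
	Z=\partial_{b_n}\cdots\partial_{b_1}
	\big(b_\sigma^-(\tilde u)-b_\sigma^+(\tilde u)\big).
$$
Now $Z$ is a signed sum of $2^{n+1}$ products of $n+1$ asymptotic fields or
their adjoints, each of norm at most $e^{Cn^{11}}$. Time evolution preserves
these norms, and $|e^{itE}u|\le C(1+t^2)|u|$. Silence and \eqref{eq:seminorm}
give $N(Z(t))\le\alpha(1+t^2)e^{Cn^{12}}$. Together with lemma
\ref{lem:pulses}, this yields
$$
	N(\tau_\varphi(Y(s)))\le\alpha e^{Cn^{12}}+Ce^{-n^{6/5}/2}
	\qquad\text{for }s_0/4\le s\le s_0/2.
$$

By lemma \ref{lem:Y}, the function $s\mapsto[\tau_\varphi(Y(s)),\Psi\}$ is
analytic and bounded by $(C\Lambda)^n$ in the disc $|s|\le s_0$. Let
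$\vartheta$ be the harmonic measure from $0$ of the slit $[s_0/4,s_0/2]$ in
this disc. By scaling, it is an absolute constant. The two constants theorem
gives
$$
	|U|^{n/2}N(\tau_\varphi(d_\sigma^*))\le(C\Lambda)^n
	\big(\alpha e^{Cn^{12}}+Ce^{-n^{6/5}/2}\big)^\vartheta.
$$
As $|U|^{-1}\le\Lambda\le n$ and $n$ is large, we conclude that
$$
	N(\tau_\varphi(d_\sigma^*))\le e^{Cn^{12}}\alpha^\vartheta+e^{-n}.
$$
Finally, sum over the functions $\varphi$, and bound
$N(d_\sigma^*-\tau_{\chi(\cdot/R)}(d_\sigma^*))$ by lemma \ref{lem:analytic}.
\end{proof}

\section{Relaxation of the impurity}
\label{sec:relax}

To apply proposition \ref{prop:obs}, we must represent the memory of the
initial condition by a silent vector. We do this by continuously erasing the
part of the initial condition that has passed into the outgoing waves. The
total amount erased is bounded, so at most times very little is being erased.

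\begin{lem}
\label{lem:silent}
Let $B\in\mathcal S$ be homogeneous with $\|B\|\le1$. Let $T\ge16$ and
$\ell=T^{1/4}$. There is a continuous function $\alpha(r)$ on $[2\ell,T]$
with
$$
	\frac1T\int_{2\ell}^T\alpha(r)^2\,dr\le CT^{-1/2},
$$
and for each $r$ an $\alpha(r)$-silent vector $\Psi_r$, such that
$$
	|\langle A(r),B\rangle-\langle A,\Psi_r\rangle|\le\alpha(r)\|A\|
	\qquad\text{for all }A\in\mathcal S.
$$
\end{lem}

\begin{proof}
The operators $\mathcal L_t=\sum_{b\in\mathcal B_t^+}\partial_b^*\partial_b$
are nonnegative, uniformly bounded, and norm continuous in $t$. Let $\psi_t$
solve
$$
	\dot\psi_t=-\mathcal L_t\psi_t,\qquad\psi_0=B.
$$
The propagator of this equation is a contraction that preserves parity. Put
$I(t)=\sum_{b\in\mathcal B_t^+}\|\partial_b\psi_t\|_2^2$. Then
$\frac d{dt}\|\psi_t\|_2^2=-2I(t)$, so $\int_0^\infty I\le\frac12$. Define
$$
	\eta(r)=\left(\ell\int_{r-2\ell}^{r+2\ell}I(t)\,dt\right)^{1/2},\qquad
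	\alpha(r)=C_1(\eta(r)+\ell^{-1}),\qquad
	\Psi_r=\tau^{-r}(\psi_r),
$$
with a large constant $C_1$. Fubini's theorem gives
$\int_{2\ell}^T\eta^2\le2\ell^2$, which proves the bound on $\alpha$. Since
$\|\dot\psi_t\|_2\le CI(t)^{1/2}$, we also have
\begin{equation}
\label{eq:slow}
	\|\psi_t-\psi_r\|_2\le C\eta(r)\qquad\text{for }|t-r|\le2\ell.
\end{equation}

For an outgoing field $b\in\mathcal B_s^+$ with $|s-r|\le\ell$, it follows at
once that
\begin{equation}
\label{eq:out}
	\|\partial_b\psi_r\|_2\le C\eta(r)+I(s)^{1/2}.
\end{equation}
Next, let $b\in\mathcal B_s^-$ be an incoming field and $0\le t\le s$. We
have
$$
	[\partial_b,\partial_{b'}^*\partial_{b'}]
	=\{\partial_b,\partial_{b'}^*\}\partial_{b'}
	-\partial_{b'}^*\{\partial_b,\partial_{b'}\}.
$$
By \eqref{eq:anticomm} and lemma \ref{lem:causal}, both
$\|[\partial_b,\mathcal L_t]\|$ and $\|\partial_bB\|_2$ are at most
$C(1+s-t)^{-2}$. Duhamel's formula for
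$$
	\frac d{dt}\,\partial_b\psi_t
	=-\mathcal L_t\partial_b\psi_t-[\partial_b,\mathcal L_t]\psi_t
$$
therefore gives $\|\partial_b\psi_t\|_2\le C(1+s-t)^{-1}$. Taking $t=r-2\ell$
and using \eqref{eq:slow}, we find for $|s-r|\le\ell$ that
\begin{equation}
\label{eq:in}
	\|\partial_b\psi_r\|_2\le C\eta(r)+C\ell^{-1}.
\end{equation}

If $u\in C_c^\infty(-\frac12,\frac12)$, then $u=uu_0$ and so
$$
	\tau^r(b_\sigma^\pm(u))
	=\int\check u(s-r)\,\tau^s(b_\sigma^\pm(u_0))\,ds.
$$
Take the graded commutator with $\psi_r$. The range $|s-r|>\ell$ contributes
at most $C|u|/\ell$. In the remaining range we use \eqref{eq:out} or
\eqref{eq:in}, and bound the term $I(s)^{1/2}$ by the Cauchy--Schwarz
inequality. The total is at most $C|u|(\eta(r)+\ell^{-1})$. The adjoint
fields are treated in the same way, so $\Psi_r$ is $\alpha(r)$-silent.

Finally, let $A\in\mathcal S$. For $t\le r$, lemma \ref{lem:causal} gives
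$$
	|\langle A(r),\dot\psi_t\rangle|
	\le\sum_{b\in\mathcal B_t^+}
	|\langle\partial_bA(r),\partial_b\psi_t\rangle|
	\le C\|A\|(1+r-t)^{-2}.
$$
Integrate over $[0,r-\ell]$, and use \eqref{eq:slow} on $[r-\ell,r]$. This
proves the last claim.
\end{proof}

We can now prove the main result.

\begin{thm}
\label{thm:main}
There are $c,C>0$, depending only on $h$ and $g$, with the following
property. For all $U\ne0$, $\epsilon\in\mathbb R$, $T\ge1$, and
$A,B\in\mathcal S$ of norm at most one,
$$
	\frac1T\int_0^T|\tr(B\,A(t))-\tr(B)\tr(A)|^2\,dt
	\le C\exp\left(-\frac{c\,(\log T)^{1/12}}{\Lambda}\right).
$$
\end{thm}

\begin{proof}
We may assume that $T$ is large and $B$ is homogeneous. By linearity, we may
also assume that $A$ is a nonempty product of distinct Majorana operators
$d_\sigma+d_\sigma^*$ and $i(d_\sigma-d_\sigma^*)$. Then $\tr(A)=0$ and
$A^*=\pm A$, so we have to bound $\langle A(r),B\rangle$.

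Write $A=\gamma A'$, where $\gamma$ is the first Majorana factor. As
$\partial_\gamma^*A'=2A$, we have
$\langle A,\Psi_r\rangle=\frac12\langle A',\partial_\gamma\Psi_r\rangle$.
Lemma \ref{lem:silent} and proposition \ref{prop:obs} thus give, for
$2\ell\le r\le T$ and every $n\ge1$,
$$
	|\langle A(r),B\rangle|\le
	\alpha(r)+Ce^{-cn/\Lambda}+e^{Cn^{12}}\alpha(r)^\vartheta.
$$
Square and average over $r$. By Jensen's inequality, and by the trivial bound
on $[0,2\ell]$,
$$
	\frac1T\int_0^T|\langle A(r),B\rangle|^2\,dr
	\le Ce^{-cn/\Lambda}+Ce^{Cn^{12}}T^{-\vartheta/2}.
$$
Choose $n$ so that $e^{Cn^{12}}=T^{\vartheta/4}$.
\end{proof}

\begin{cor}
\label{cor:lifetime}
Fix $h$, $g$ and $\epsilon$. There are $c,C>0$ such that the lifetime
\eqref{eq:lifetime} satisfies $e^{c|U|}\le T_*\le e^{C|U|^{12}}$ for all
sufficiently large $|U|$.
\end{cor}

\begin{proof}
Apply theorem \ref{thm:main} with $A=B=P$ and $\log T=C\Lambda^{12}$. If $C$
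is large, the time average of $|p(t)-\frac14|^2$ is at most $\frac1{16}$.
This gives the upper bound. The lower bound follows from
$p(t)\ge1-\|P(t)-P\|$ and proposition \ref{prop:lower}.
\end{proof}

The theorem also limits what any construction of almost conserved operators
can achieve. No locality of $Q$ is assumed in the next statement.

\begin{cor}
\label{cor:conserved}
Let $A\in\mathcal S$ satisfy $\tr(A)=0$ and $\|A\|\le1$, and let
$0<\eta\le\frac12$. If $Q\in\mathcal H$ is in the domain of $\ad_H$, with
$\|Q\|_2\le1$ and $|\langle A,Q\rangle|\ge\eta$, then
$$
	\|[H,Q]\|_2\ge\exp\big(-C(\Lambda\log(1/\eta))^{12}\big).
$$
\end{cor}

\begin{proof}
Let $A_T=T^{-1}\int_0^TA(t)\,dt$. Then
$\|A_T\|_2^2\le2T^{-1}\int_0^T|\langle A,A(t)\rangle|\,dt$. By theorem
\ref{thm:main}, this is at most $\eta^2/4$ when
$\log T=C(\Lambda\log(1/\eta))^{12}$ with $C$ large. On the other hand,
$|\langle A-A_T,Q\rangle|\le T\|[H,Q]\|_2$. Hence
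$\|[H,Q]\|_2\ge\eta/(2T)$.
\end{proof}

\appendix

\section{On the lower bound}

The following estimate is an instance of the normal form method of
\cite{ADHH17}, and we claim no novelty for it. We include the proof because
it is short for a single impurity. Here the constants may also depend on
$\epsilon$.

\begin{prop}
\label{prop:lower}
For all sufficiently large $|U|$ and all $t$,
$$
	\|P(t)-P\|\le C|U|^{-1}+C|t|e^{-c|U|}.
$$
\end{prop}

\begin{proof}
Let $H_0$ be the Hamiltonian of the lead and $\delta_0=[H_0,\,\cdot\,]$, so
that $\delta_0P=0$. The norms
$\|X\|_{(r)}=\sum_{k\ge0}r^k\|\delta_0^kX\|/k!$ are submultiplicative. By
convexity in $r$, they satisfy
$\|\delta_0X\|_{(r-\lambda)}\le\lambda^{-1}\|X\|_{(r)}$ for $0<\lambda\le r$.

Every $X$ is the sum of an off-diagonal part $[P,[P,X]]$ and a diagonal part
that commutes with $P$. Write $H=H_0+UP+Z+W$, with $Z$ diagonal and $W$
off-diagonal. Both $\|Z\|_{(1)}$ and $\|W\|_{(1)}$ are bounded independently
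of $U$. The operator $S=U^{-1}[P,W]$ is anti-self-adjoint, and $[S,UP]=-W$.
Therefore $e^SHe^{-S}=H_0+UP+Z+X$, where
$$
	X=\int_0^1e^{xS}\big({-\delta_0S}+[S,Z]+x[S,W]\big)e^{-xS}\,dx.
$$
As long as $\|Z\|_{(r)}$ and $\|W\|_{(r)}$ remain bounded, this gives
$$
	\|X\|_{(r-\lambda)}\le C|U|^{-1}(1+\lambda^{-1})\|W\|_{(r)}.
$$
Take $\lambda=K/|U|$ with a large constant $K$. For large $|U|$, the diagonal
and off-diagonal parts of $X$ then have $\|\cdot\|_{(r-\lambda)}$ norm at
most $\frac12\|W\|_{(r)}$. We add the first to $Z$ and take the second as the
new $W$. The norms of $W$ decrease geometrically, so those of $Z$ remain
bounded.

Starting from $r=1$, this step can be carried out $\lfloor|U|/K\rfloor$
times. The product $\mathcal U$ of the unitaries $e^S$ satisfies
$\|\mathcal U-1\|\le C/|U|$, and $Q=\mathcal U^*P\,\mathcal U$ satisfies
$\|[H,Q]\|\le Ce^{-c|U|}$. The claim follows from
$\|P(t)-P\|\le2\|P-Q\|+|t|\,\|[H,Q]\|$.
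\end{proof}

\end{document}
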